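# Morphisms between indecomposable complexes over a skew-gentle algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial basis for the morphisms between any two indecomposable objects of the bounded derived category of a skew-gentle algebra, over any field. The result also covers completed skew-gentle algebras, such as the Gelfand order, and perfect complexes over the graded versions of these algebras.

## Introduction

Gentle algebras are among the few algebras whose derived categories can be worked with by hand. Bekkert and Merklen [BM] described the indecomposable complexes by words. Arnesen, Laking and Pauksztello [ALP] showed how to read off a basis of each morphism space from two such words.

Skew-gentle algebras [GP] arise by allowing idempotent loops. Their indecomposable complexes are also known [BMM, BD1, BD2], but the morphisms have been described only between special classes of objects. The difficulty is that an idempotent loop makes different overlaps of two words interact, so that a morphism need not be supported on a single overlap. We show that this interaction is triangular, and so determine all morphisms between all indecomposables.

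### Main results

Let $\Lambda$ be a graded skew-gentle algebra over any field $\Bbbk$, either finite-dimensional or completed. Let $\mathsf D$ be its perfect derived category or, if the grading is trivial, its bounded derived category.

Every indecomposable object of $\mathsf D$ has the form $X(w,M)$. Here $w$ is a word with at most two *folds*, which are its centres of symmetry. The space $M$ is a module over an algebra $A_w$, and each fold acts on $M$ by an idempotent.

**Theorem A.** *Put $L=\operatorname{Hom}_\Bbbk(M,N)$. The space $\operatorname{Hom}_{\mathsf D}(X(v,M),\Sigma^nX(w,N))$ decomposes, naturally in $M$ and $N$, into the following spaces of explicit chain maps.*

- ***Singleton maps:*** *a copy of $L$ for each singleton of degree $n$, that is, for each suitable interlacing of a letter of $v$ with a letter of $w$.*
- ***Graph maps:*** *a copy of $L$ for each graph overlap of degree $n$. If the overlap is folded, only the maps preserving the eigenspaces of the two idempotents occur.*
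- ***Quasi-graph maps:*** *a copy of $L$ for each quasi-graph overlap of degree $n-1$. If the overlap is folded, only the maps exchanging these eigenspaces occur.*
- ***Periodic maps:*** *a copy of $\operatorname{Ext}^n_{A_w}(M,N)$ if $v=w$ is a band, symmetric or not, and $n\in\{0,1\}$.*

The precise statement is Theorem 3.7. For gentle algebras, dimensions are generically multiplicative in $\dim M$ and $\dim N$ [ALP, Theorem B]. This fails for skew-gentle algebras, but only by a bounded amount.

**Theorem B.** *Let $M$ and $N$ be indecomposable. The non-periodic maps of degree $n$ form a space of dimension $c_n(v,w)\dim M\dim N+e_n$, where $c_n(v,w)$ depends only on the words and $\sum_n|e_n|\le 2$. All $e_n$ vanish if one word has no fold or one module has even dimension.*

### Applications and context

The closest earlier results are the following.

- Opper, Plamondon and Schroll [OPS] extend the basis of [ALP] to finite-dimensional graded gentle algebras and interpret it by intersections of curves.
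- Qiu, Zhang and Zhou [QZZ] treat finite-dimensional graded skew-gentle algebras. Their basis is for *arc objects*, which include neither the one-parameter families nor the non-perfect complexes.
- Geiß [G2] describes all homomorphisms between indecomposable *modules* over a skew-gentle algebra, for $\Bbbk$ algebraically closed of characteristic different from $2$. He explains there that the earlier description [G1] is incomplete for asymmetric bands.
- In the completed case, objects are classified in [BD1], and in full detail for the Gelfand order in [BG].

Theorem A has no restriction on the objects of $\mathsf D$ or on the field. In particular, it gives all Hom and Ext spaces between indecomposable modules; see Section 6. We do not treat non-perfect objects for non-trivial gradings, which [OPS] does in the gentle case.

Several ingredients are borrowed. The three classes of maps are modelled on [ALP]. Comparison with a hereditary algebra is the method of Burban and Drozd [BD1, BD2]. Overlaps go back to [CB1, Kr] and, in the presence of idempotents, to [G1, G2]. The lexicographic orientation of idempotents comes from [Bo, CB2, De]. The new step is to normalise each map at the *centre* of its overlap and to order the resulting equations by distance from the ends.

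## 1. Preliminaries and notation

We use the presentation of [BD2] and [QZZ, §1.2], allowing oriented cycles. Let $\Delta$ be a finite $\mathbb Z$-graded quiver in which at most one arrow starts, and at most one ends, at each vertex. Paths are composed from right to left. Let $\sigma$ be an involution of the vertex set, and call its fixed points *special*.

Put $B=\Bbbk[\varepsilon]/(\varepsilon^2-\varepsilon)$. For special $i$, let $B_i=B$, with the linear form $\operatorname{tr}(1)=0$, $\operatorname{tr}(\varepsilon)=1$. Otherwise let $B_i=B_{\sigma i}=\Bbbk$, with $\operatorname{tr}=\mathrm{id}$. Let $S$ be the product of the $B_i$ over the $\sigma$-orbits, and define
$$\Lambda=S\oplus J,\qquad J=\prod_{p\colon i\to j}B_j\,p\,B_i .$$
Here $p$ runs through the non-stationary paths of $\Delta$, the product is taken degreewise, and $B_jpB_i\cong B_j\otimes_\Bbbk B_i$. We set $q\cdot b\cdot p=\operatorname{tr}(b)\,qp$ if $q$ and $p$ are composable in $\Delta$, and $q\cdot b\cdot p=0$ otherwise.

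Equivalently, identify each $i$ with $\sigma i$ and add an idempotent loop at each special vertex. Then impose $\beta\alpha=0$ whenever $\alpha$ ends at $i$ and $\beta$ starts at $\sigma i$, and complete. Acyclic $\Delta$ give the finite-dimensional skew-gentle algebras. These are gentle when no vertex is special.

A *complex* is a right dg module $X=(V\otimes_S\Lambda,d)$, where $V$ is a finite-dimensional graded $S$-module. If $\Lambda$ is trivially graded, we also allow $V$ to be right bounded and finite-dimensional in each degree. Write $V_i=V_{\sigma i}$ for the part of $V$ at $i$.

**Lemma 1.1.** *A $\Lambda$-linear map $f\colon V\otimes_S\Lambda\to W\otimes_S\Lambda$ of degree $n$ is the same as a family of linear maps $f_p\colon V_i\to W_j$ of degree $n-|p|$, one for each path $p\colon i\to j$, whose stationary part $(f_i)_i$ is $S$-linear. Composition is given by*
$$(gf)_p=\sum_{p=rq}g_rf_q.\tag{1}$$

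*Proof.* The restriction of $f$ to $V$ consists of an $S$-linear map $V\to W$ and of $B_i$-linear maps $V_i\to W_j\otimes pB_i$. The form $\operatorname{tr}(bb')$ is non-degenerate. Hence composing with $1\otimes\operatorname{tr}$ identifies the latter maps with arbitrary linear maps $V_i\to W_j$. Formula (1) is the multiplication rule of $\Lambda$. ∎

A complex is *minimal* if $d$ has zero stationary part. Let $\mathsf K$ be the homotopy category of complexes.

Splitting off contractible summands shows that every object of $\mathsf D$ is represented by a minimal, homotopically projective complex. Direct summands cause no difficulty here. If $e$ is a homotopy idempotent of a minimal complex, then $e^2-e$ has zero stationary part, so the usual power series in $e^2-e$ lifts $e$ to an idempotent. It therefore suffices to compute morphisms in $\mathsf K$.

## 2. Indecomposable objects in $\mathsf D$

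We write words in folded form, so that strings, bands and their symmetric versions can be treated together.

### 2.1. Homotopy words

The *letters at $i$* are:

- a *direct* letter $p$ for each non-stationary path starting at $i$;
- an *inverse* letter $p^{-1}$ for each non-stationary path ending at $i$;
- a *stop* $0_i$.

We order them totally by
$$\text{shorter inverse}<\text{longer inverse}<0_i<\text{longer direct}<\text{shorter direct}.$$

Consider a set $w$ of *nodes*. Each node $x$ has a vertex $i(x)$, a letter $a(x)$ at $i(x)$, and a degree $|x|\in\mathbb Z$. Let $\sigma$ be an involution of $w$, and let $\tau$ be an involution of the set of nodes whose letter is not a stop. The *ray* of $x$ is the sequence
$$\rho(x)=\big(a(x),\,a(\sigma\tau x),\,a((\sigma\tau)^2x),\dots\big),$$
which is infinite or finishes with a stop.

**Definition 2.1.** These data form a *homotopy word* if the following hold.

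1. $i(\sigma x)=\sigma i(x)$ and $|\sigma x|=|x|$.
2. $a(\tau x)=a(x)^{-1}$, and $|\tau x|+|p|=|x|+1$ if $a(x)=p$ is direct.
3. Any two nodes are connected by applications of $\sigma$ and $\tau$.
4. A node $x$ is determined by $(|x|,\rho(x),\rho(\sigma x))$.
5. Either $w$ is finite, or $\Lambda$ is trivially graded and every infinite ray eventually consists of inverses of arrows.

Rays at a given vertex are totally ordered lexicographically. A *fold* is a node fixed by $\sigma$. If $x$ lies at a special vertex and is not a fold, then $\rho(x)\ne\rho(\sigma x)$ by (4). Of the nodes $x$ and $\sigma x$, we call the one with the smaller ray *low* and the other *high*.

A *chord with source $x$* is either a set $\{x,\tau x\}$ with $a(x)$ direct, or a set $\{x\}$ with $a(x)$ a stop.

The involutions arrange the nodes in a line or a cycle. We define $A_w$ as follows.

| Shape of $w$ | $A_w$ |
|---|---|
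| line without folds (string) | $\Bbbk$ |
| line with one fold $x$ (symmetric string) | $\Bbbk[\varepsilon_x]/(\varepsilon_x^2-\varepsilon_x)$ |
| cycle (band) | $\Bbbk[t,t^{-1}]$ |
| line with two folds $x,x'$ (symmetric band) | $\Bbbk\langle\varepsilon_x,\varepsilon_{x'}\rangle/(\varepsilon_x^2-\varepsilon_x,\ \varepsilon_{x'}^2-\varepsilon_{x'})$ |

In the last two cases $w$ is called *periodic*. In each cycle we mark one chord.

### 2.2. The complexes

Let $M$ be a finite-dimensional $A_w$-module. Put $V_i=\bigoplus_{i(x)=i}Mx$, where $Mx$ is a copy of $M$ in degree $|x|$. The $S$-module structure is as follows.

- At a non-special vertex, identify $mx$ with $m\,\sigma x$.
- At a fold $x$, let $\varepsilon$ act on $Mx$ by $\varepsilon_x$.
- If $x$ is low and $\bar x=\sigma x$, put $(mx)\varepsilon=m\bar x=(m\bar x)\varepsilon$.

If $a(x)=p$, put $d_p(mx)=\theta(m)\,\tau x$, where $\theta=t$ on the marked chord and $\theta=1$ on all others. All other components of $d$ are zero. By (1) we have $d^2=0$. The resulting minimal complex is $X(w,M)$.

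**Running Example.** Let $\Delta$ consist of arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$ of degree $0$, and an isolated vertex $2'$. Let $\sigma$ fix $1$ and exchange $2$ and $2'$. Then $\Lambda$ is the Gelfand order. Put $\gamma=\beta\alpha$. For $r\ge1$ there is a symmetric band $u_r$ consisting of two folds $x_0,x_1$, with degrees $0,1$ and letters $\gamma^r,\gamma^{-r}$.

### 2.3. The indecomposable objects

**Theorem 2.2.** *Every indecomposable object of $\mathsf D$ is represented by a homotopically projective complex $X(w,M)$ with $M$ indecomposable.*

This is a form of the known classification [BMM, BD1, BD2, QZZ]. We need this particular normal form over every field, so we include a proof in the Appendix.

## 3. Morphisms between indecomposable objects of $\mathsf D$

Fix $X=X(v,M)$ and $Y=X(w,N)$, and put $L=\operatorname{Hom}_\Bbbk(M,N)$. We compute morphisms of all degrees. Shifting a complex only shifts its word and possibly changes the sign of $t$. So if $v$ and $w$ are periodic and isomorphic up to shift, **we assume that $v=w$**.

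An *entry $x\to y$ along $p$* of a family $(f_p)$ is the block $Mx\to Ny$ of $f_p$. It is an element of $L$. For any family of degree $n$, whether or not its stationary part is $S$-linear, define
$$\partial f=df-(-1)^nfd$$
using (1).

Let $x$ and $y$ be the sources of two-node chords carrying the automorphisms $\theta$ and $\theta'$. In degree $n$, entries $\varphi\colon x\to y$ and $\psi\colon\tau x\to\tau y$ *match* if $\theta'\varphi=(-1)^n\psi\theta$. Each of two matching entries determines the other.

### 3.1. Singleton maps

The universal cover of a component of $\Delta$ is totally ordered by its arrows. A chord lifts to an interval $[i,j]$ with $i<j$, where we put $j=\infty$ for a stop.

Take a chord of $v$ with source $x$ and a chord of $w$ with source $y$, on the same component. A *placement* is a choice of lifts $[i,j]$ and $[i',j']$ of these chords, up to simultaneous deck transformation.

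**Definition 3.1.** A placement is a *singleton* in the following cases. In each case we define a *singleton map* for every $\varphi\in L$.

- **(S1)** $i<i'<j<j'$, or $i<i'<j=j'=\infty$. The map has the entry $\varphi\colon x\to y$ along $[i,i']$. If $j'<\infty$, it also has the matching entry $\tau x\to\tau y$ along $[j,j']$.
- **(S2)** $i'<i<j'<j$. The map has the single entry $\varphi\colon x\to\tau y$ along $[i,j']$.

The degree of a singleton is the degree of these maps.

### 3.2. Overlaps

A *pair* is an element $\pi=(x,y)\in v\times w$ with $i(x)=i(y)$. Its degree is $|y|-|x|$. Put $\sigma\pi=(\sigma x,\sigma y)$.

If $a(x)=a(y)$ is not a stop, put $\tau\pi=(\tau x,\tau y)$ and call $\{\pi,\tau\pi\}$ an *edge*. Otherwise $\pi$ is an *end*. An end is *open* if $a(x)\ge a(y)$, and *closed* if $a(x)<a(y)$.

An *overlap* is an orbit of pairs under $\sigma$ and $\tau$. It is a line or a cycle, and all its pairs have the same degree.

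**Definition 3.2.** An overlap is:

- *periodic* if it is finite and has no end;
- a *graph overlap* if it is not periodic and has no closed end;
- a *quasi-graph overlap* if it is finite, is not periodic, and has no open end;
- *neutral* otherwise.

Thus a neutral overlap runs from a closed end to an open end or to infinity.

A *site* is a $\sigma$-orbit of pairs. At a special vertex, take $\sigma$-orbits $\{x,\bar x\}\subset v$ and $\{y,\bar y\}\subset w$, labelled so that
$$\rho(x)\le\rho(\bar x),\qquad\rho(y)\le\rho(\bar y).\tag{2}$$

- If $x$ and $y$ are both folds, the site $\{(x,y)\}$ is called a *fold*.
- Otherwise the site $\{(x,\bar y),(\bar x,y)\}$ is called *crossed*. Its *leading* pair is $(x,\bar y)$ and its *trailing* pair is $(\bar x,y)$.
- If neither $x$ nor $y$ is a fold, there is a second site $\{(x,y),(\bar x,\bar y)\}$. It is called *parallel*, and the crossed site is its *companion*.

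**Lemma 3.3.**

1. *A periodic overlap exists if and only if $v=w$ is periodic. It is then the diagonal.*
2. *In each degree there are finitely many graph and quasi-graph overlaps.*
3. *An infinite overlap has finitely many crossed sites, and none if it has no end.*

*Proof.* In an overlap without ends, every pair consists of two nodes with equal rays. At a crossed site this would force both inequalities in (2) to be equalities, which is impossible.

The projections of such an overlap to $v$ and $w$ are surjective by Definition 2.1(3) and injective by Definition 2.1(4). So a periodic overlap is the graph of an isomorphism up to shift between periodic words. Then $v=w$. The shift is zero because $w$ is finite, and the isomorphism is the identity by Definition 2.1(4). The converse in (1) is clear.

The remaining claims concern two infinite words, since otherwise each degree contains finitely many pairs. In a fixed degree, all but finitely many pairs have both nodes far out on infinite tails. There, each $\sigma$-orbit of nodes consists of an outward node, whose letter is an inverse arrow, and an inward node, whose letter is an arrow.

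A site pairing outward with inward nodes is a neutral overlap by itself. A site containing a pair of outward nodes is not crossed, because outward nodes at special vertices are low. Its overlap continues along both tails forever, because at most one arrow ends at each vertex. Two given tails yield at most one such overlap in each degree. ∎

Let $\ell(\pi)\in\mathbb N\cup\{\infty\}$ be the number of times that $\sigma\tau$ can be applied to $\pi$. A finite overlap with an end has consecutive sites $s_0,\dots,s_r$. If it has no fold, the values of $\ell$ on $s_j$ are $j$ and $r-j$. If $s_r$ is a fold, they are $j$ and $2r-j$.

**Definition 3.4.** In each graph or quasi-graph overlap we fix a pair $\pi$, its *centre*, as follows.

- If the overlap is finite, we require $\ell(\pi)-\ell(\sigma\pi)\in\{0,1\}$. If the difference is $0$ and the site is crossed, we take the leading pair for a graph overlap and the trailing pair for a quasi-graph overlap.
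- If the overlap is infinite, we take its fold if it has one. Otherwise we take any pair such that all crossed sites lie strictly between its site and the end, if there is an end.

A non-periodic overlap $o$ has at most one fold. If it has the fold $(x,y)$, this is its centre, and we put
$$L_o^+=\{\varphi\in L:\varphi\varepsilon_x=\varepsilon_y\varphi\},\qquad L_o^-=\{\varphi\in L:\varphi\varepsilon_x=(1-\varepsilon_y)\varphi\}.$$
Then $L=L_o^+\oplus L_o^-$ in every characteristic. If $o$ has no fold, we put $L_o^+=L_o^-=L$.

### 3.3. Graph maps, quasi-graph maps and periodic maps

Let $E^n=\prod_\pi L$, where $\pi$ runs through the pairs of degree $n$. This is the space of families of degree $n$ supported on stationary paths. Write $\varphi_\pi$ for the element whose only entry is $\varphi$, at $\pi$. We need two subspaces of $E^n$:

- $T^n$ consists of the $S$-linear elements.
- $Z^n$ consists of the elements which vanish at closed ends and have matching entries on every edge.

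For $z\in Z^n$, define a family $\hat z$ by adding entries to $z$ as follows. At each open end $(x,y)$ whose letters are both direct or both inverse, add the matching entry $\tau x\to\tau y$, along the path by which the two letters differ.

**Definition 3.5.**

1. Let $o$ be a graph overlap of degree $n$ and let $\varphi\in L_o^+$. We shall prove that there is a unique $z\in T^n\cap Z^n$ which is supported on graph overlaps, has entry $\varphi$ at the centre of $o$, and vanishes at the centres of the other graph overlaps. The associated *graph map* is $\hat z$.
2. Let $o$ be a quasi-graph overlap with centre $\pi=(x,y)$ and let $\varphi\in L_o^-$. The associated *quasi-graph map* is $\partial\varphi_\pi$. It has an entry $x\to\tau y$ if $a(y)$ is direct, an entry $\tau x\to y$ if $a(x)$ is inverse, and no others.
3. Let $v=w$ be periodic. An element $\varphi\in\operatorname{Hom}_{A_w}(M,N)$ gives the map with entry $\varphi$ at every diagonal pair. Computing with derivations gives
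$$\operatorname{Ext}^1_{A_w}(M,N)=L/\{t\psi-\psi t:\psi\in L\}\quad\text{or}\quad L/(L^+_x+L^+_{x'})\tag{3}$$
for a band or a symmetric band, respectively. Here $L_x^+$ consists of the maps commuting with $\varepsilon_x$. We send the class of $\varphi$ to $\partial\varphi_\pi$, for a fixed diagonal pair $\pi$. These are the *periodic maps*.

For a gentle algebra, the element $z$ in (1) is supported on $o$, as in [ALP]. In general it is not.

**Example 3.6.** Take $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, with $1$ special and with $2$ and $3$ paired with isolated vertices. Let $v$ and $w$ be the strings with nodes $x,\bar x$ and $y,\bar y$ at $1$, all of degree $0$, and with
$$a(x)=\beta\alpha,\quad a(\bar x)=\alpha,\quad a(y)=0_1,\quad a(\bar y)=\beta\alpha.$$
The parallel site is a graph overlap, and we choose $(x,y)$ as its centre. The crossed site lies in a second graph overlap, with centre $(x,\bar y)$. By $S$-linearity, the graph map of the second overlap has a non-zero entry at $(\bar x,\bar y)$, which belongs to the first.

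### 3.4. The main theorem

Let $\mathcal S^n$, $\mathcal G^n$ and $\mathcal Q^n$ be the sets of singletons, graph overlaps and quasi-graph overlaps of degree $n$. Put $P^n=\operatorname{Ext}^n_{A_w}(M,N)$ if $v=w$ is periodic and $n\in\{0,1\}$. Otherwise put $P^n=0$.

**Theorem 3.7.** *The maps of Definitions 3.1 and 3.5 are well defined. They induce an isomorphism, natural in $M$ and $N$,*
$$\prod_{\mathcal S^n}L\ \oplus\ \bigoplus_{o\in\mathcal G^n}L_o^+\ \oplus\bigoplus_{o\in\mathcal Q^{n-1}}L_o^-\ \oplus\ P^n\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_{\mathsf K}(X,\Sigma^nY).$$

Together with Theorem 2.2, this gives Theorem A. The set $\mathcal S^n$ can be infinite only if $v$ and $w$ both have a stop on the same oriented cycle of $\Delta$. In all other cases, bases of the spaces on the left give a finite basis of the morphism space.

## 4. Proof of the main theorem

We first reduce the theorem to the relative position of $T$ and $Z$ in $E$. We then determine this position by elimination.

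### 4.1. Reduction to stationary parts

Let $C$ be the Hom complex from $X$ to $Y$. Let $\widetilde C\supseteq C$ be the complex of all families $(f_p)$, with no condition on the stationary part.

**Lemma 4.1.** *The singleton maps and the families $\hat z$ are cycles in $\widetilde C$. They induce an isomorphism $\prod_{\mathcal S^n}L\oplus Z^n\cong H^n(\widetilde C)$.*

*Proof.* Each entry determines a placement of the two chords that it connects, and $\partial$ preserves placements. Hence $\widetilde C$ is a product of complexes indexed by placements. The factor at $[i,j],[i',j']$ has at most four entries:

| Entry | Present exactly when |
|---|---|
| $\tau x\to y$ | $j\le i'$ |
| $x\to y$ | $i\le i'$ |
| $\tau x\to\tau y$ | $j\le j'<\infty$ |
| $x\to\tau y$ | $i\le j'<\infty$ |

The differential maps the first to the middle two, and the middle two to the last. Each of these components is invertible when its source and target are present. So the factor is acyclic, except in two cases.

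- **(I)** $i\le i'<j\le j'$. The cohomology is $L$. It is represented by an entry $x\to y$, together with the matching entry $\tau x\to\tau y$ if $j'<\infty$.
- **(II)** $i'<i\le j'<j$. The cohomology is $L$, represented by an entry $x\to\tau y$.

These cycles have a stationary entry in exactly the following situations.

- In (I), if $i=i'$ and $j=j'<\infty$. These placements correspond to the edges.
- In (I), if $i=i'$ and either $j<j'$ or $j=j'=\infty$. These correspond to the open ends with no inverse letter.
- In (I), if $i<i'$ and $j=j'<\infty$. These correspond to the open ends with two inverse letters.
- In (II), if $i=j'$. These correspond to the open ends with exactly one inverse letter.

Together they give the families $\hat z$. The remaining placements in (I) and (II) are the singletons. ∎

**Proposition 4.2.** *The singleton maps and the assignments $z\mapsto\hat z$ and $e\mapsto\partial e$ induce an isomorphism*
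$$\prod_{\mathcal S^n}L\ \oplus\ (T^n\cap Z^n)\ \oplus\ E^{n-1}/(T^{n-1}+Z^{n-1})\ \cong\ H^n(C).$$

*Proof.* Since $X$ and $Y$ are minimal, every $\partial f$ has zero stationary part. By Lemma 1.1 there is therefore an exact sequence of complexes
$$0\to C\to\widetilde C\to E/T\to0,$$
in which $E/T$ has zero differential. Its connecting map is $e\mapsto\partial e$.

By Lemma 4.1, the map $H^n(\widetilde C)\to E^n/T^n$ has cokernel $E^n/(T^n+Z^n)$ and kernel $\prod_{\mathcal S^n}L\oplus(T^n\cap Z^n)$. The chosen cycles representing this kernel lie in $C$, so they split the long exact sequence. ∎

### 4.2. The interaction between overlaps

From now on we fix a degree and omit it from the notation.

**Lemma 4.3.** *Choose a pair $\pi_s$ in every site $s$, taking the leading pair if $s$ is crossed. Then the entries $u_s$ at the pairs $\pi_s$ are free coordinates on $T$. At a fold, $u_s$ ranges over the maps intertwining the two idempotents. Elsewhere it ranges over $L$. The entry at $\sigma\pi_s$ is a linear function of $u_s$ and, if $s$ is parallel, of the coordinate of its companion.*

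*Proof.* At a non-special vertex, $S$-linearity says that the two entries of a site agree. At a fold the claim is clear. In the remaining cases we use the notation of (2). The $B$-linear maps $z$ are as follows, with $\varphi,\psi\in L$ arbitrary.

- If neither node is a fold, then $z(x,y)=\varphi$, $z(\bar x,\bar y)=\varphi+\psi$, $z(x,\bar y)=\psi$ and $z(\bar x,y)=0$.
- If only $x$ is a fold, then $z(x,\bar y)=\psi$ and $z(x,y)=\psi(\varepsilon_x-1)$.
- If only $y$ is a fold, then $z(x,y)=\psi$ and $z(\bar x,y)=\varepsilon_y\psi$. ∎

Call a pair $\pi=(x,y)$ *blocked* if $\rho(x)<\rho(y)$. Equivalently, $\ell(\pi)$ is finite and $(\sigma\tau)^{\ell(\pi)}\pi$ is a closed end. Call a site *blocked* if it contains a blocked pair. The blocked sites are exactly the sites of the neutral and quasi-graph overlaps.

**Lemma 4.4.** *Let $\lambda$ and $\mu$ be the leading and trailing pairs of a crossed site.*

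1. *If $\mu$ is blocked, then so is $\lambda$, and $\ell(\lambda)\le\ell(\mu)$.*
2. *If $\lambda$ is not blocked, then $\ell(\mu)\le\ell(\lambda)$ and $\ell(\mu)<\infty$.*

*Suppose further that this site is the companion of a parallel site $\{\pi,\sigma\pi\}$.*

3. *If $\pi$ is blocked, then so is $\lambda$, and $\ell(\lambda)\le\ell(\pi)$.*
4. *If $\lambda$ is not blocked, then $\ell(\pi)$ and $\ell(\sigma\pi)$ are finite, and their minimum is $\ell(\mu)$.*

*Proof.* For rays $\rho,\rho'$, let $\ell(\rho,\rho')$ count their common initial letters, excluding stops. Then $\ell(x,y)=\ell(\rho(x),\rho(y))$. The lexicographic order satisfies
$$\ell(\rho_1,\rho_3)=\min\{\ell(\rho_1,\rho_2),\ell(\rho_2,\rho_3)\}\qquad\text{for }\rho_1\le\rho_2\le\rho_3.\tag{4}$$

For (1), apply this to $\rho(x)\le\rho(\bar x)<\rho(y)\le\rho(\bar y)$.

For (2), apply it to $\rho(y)\le\rho(\bar y)\le\rho(x)\le\rho(\bar x)$. The outer rays differ, because $x$ and $y$ are not both folds.

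For (3), apply it to $\rho(x)<\rho(y)<\rho(\bar y)$ or to $\rho(x)<\rho(\bar x)<\rho(\bar y)$, according as $\pi=(x,y)$ or $\pi=(\bar x,\bar y)$.

In the last part we have $\rho(y)<\rho(\bar y)\le\rho(x)<\rho(\bar x)$. Let $a,b,c$ be the values of $\ell$ on consecutive rays of this chain. Then $a$ and $c$ are finite, and
$$\ell(x,y)=\min(a,b),\qquad\ell(\bar x,\bar y)=\min(b,c),\qquad\ell(\mu)=\min(a,b,c).\qquad∎$$

### 4.3. The strategy for elimination

We must find the kernel and cokernel of the natural map $\delta\colon T\to F:=E/Z$. The space $F$ is a product of copies of $L$, one for each edge and one for each closed end. We call these factors *equations*. A pair that is not an open end belongs to exactly one equation, and its entry occurs there with an invertible coefficient.

Choose the pairs $\pi_s$ as follows.

- In a blocked site, choose a blocked pair with $\ell$ minimal, and put $h(s)=\ell(\pi_s)$. If $s$ is crossed, we can and do choose the leading pair, by Lemma 4.4(1).
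- In a site of a graph overlap, choose the centre if the site contains it. Otherwise choose the pair facing the centre.
- In the periodic overlap, which has no crossed site, choose arbitrarily.

In the second case $\pi_s$ is leading whenever $s$ is crossed. Indeed, either $\ell(\pi_s)>\ell(\sigma\pi_s)$ and Lemma 4.4(2) applies, or $\pi_s$ is a centre which was chosen to be leading. So Lemma 4.3 applies.

Write
$$T=T_b\oplus T_p\oplus T_g,\qquad F=F_b\oplus F_p\oplus F_g$$
for the coordinates and equations in the blocked, periodic and graph overlaps.

The companion of a blocked site is blocked, by Lemma 4.4(3). The companion of a diagonal site is blocked, since its leading pair is $(x,\bar x)$. No companion lies in the periodic overlap. Consequently, elements of $T_p$ are supported on the periodic overlap, elements of $T_g$ are supported on graph overlaps, and
$$\delta=\begin{pmatrix}\delta_b&0&0\\ *&\delta_p&0\\ *&0&\delta_g\end{pmatrix}.\tag{5}$$

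### 4.4. Neutral and quasi-graph overlaps

Let $U\subseteq E$ be the sum of the spaces $L_o^-$, placed at the centres of the quasi-graph overlaps $o$.

**Lemma 4.5.** *The map $T_b\oplus U\to F_b$ given by $\delta_b$ and the projection is bijective.*

*Proof.* Assign to each blocked site $s$ the equation containing $\pi_s$.

In a neutral overlap, every $\pi_s$ faces the closed end. In a folded quasi-graph overlap, every $\pi_s$ faces the end directly. In both cases the assignment is a bijection from sites to equations.

In a quasi-graph overlap without a fold, every $\pi_s$ faces a nearest end, and exactly one equation is left over. By Definition 3.4, it is the equation containing the centre.

At a fold, combine the coordinate in $L_o^+$ with the summand $L_o^-$ of $U$. Now every blocked site has one unknown $u_s\in L$. Each remaining summand of $U$ occurs only in its own leftover equation.

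Prescribe an element of $F_b$. If $h(s)=0$, the equation of $s$ determines $u_s$. If $h(s)>0$, it determines $u_s$ from the entry at $\tau\pi_s$. The site $s'$ of $\tau\pi_s$ contains the blocked pair $\sigma\tau\pi_s$, so $h(s')<h(s)$. Its entries depend only on $u_{s'}$ and possibly on the coordinate of a companion $s''$. By Lemma 4.4(3), $h(s'')\le h(s')$.

Induction on $h$ therefore gives a unique solution of all the assigned equations. The leftover equations then determine the remaining summands of $U$ uniquely. ∎

### 4.5. Graph overlaps

**Lemma 4.6.** *The map $T_g\to F_g\oplus\bigoplus_{o\in\mathcal G}L_o^+$ given by $\delta_g$ and the entries at the centres is bijective.*

*Proof.* Prescribe an element of the target. This fixes the coordinates of the sites containing centres. The other sites $s$ correspond bijectively to the equations, by $s\mapsto\{\pi_s,\tau\pi_s\}$. The equation of $s$ determines $u_s$ from the entry at $\tau\pi_s$, which lies in the next site $s'$ towards the centre. We must show that this recursion is well founded. Recall that all blocked coordinates vanish on $T_g$.

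Consider first an infinite overlap. Each of its sites contains a pair with $\ell=\infty$. By Lemma 4.4(4), the companions of its parallel sites are blocked. Its equations therefore involve only its own coordinates, and they are solved uniquely by induction on the distance from the centre.

For a site in a finite graph overlap, put $c(s)=\min_{\pi\in s}\ell(\pi)$. These numbers are bounded, by Lemma 3.3(2). We use descending induction on $c$.

If $\tau\pi_s$ is the centre, then its entry is prescribed and $u_s$ is determined. Otherwise $c(s')=c(s)+1$, so $u_{s'}$ is known. Suppose that $s'$ is parallel, with companion $s''$. There are three possibilities.

- The site $s''$ is blocked, so $u_{s''}=0$.
- It lies in an infinite graph overlap, so $u_{s''}$ is known.
- It lies in a finite graph overlap. Then $c(s'')=c(s')>c(s)$ by Lemma 4.4(2) and (4), so $u_{s''}$ is known by induction.

In every case the entry at $\tau\pi_s$ is known, and $u_s$ is uniquely determined. ∎

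*Proof of Theorem 3.7.* Lemma 4.6 proves the existence and uniqueness claimed in Definition 3.5(1). It also shows that $\delta_g$ is surjective with kernel $\bigoplus_{\mathcal G}L_o^+$. By Lemma 4.5, $\delta_b$ is injective and $U$ maps isomorphically onto a complement of its image. Hence (5) gives
$$T\cap Z\cong\bigoplus_{o\in\mathcal G}L_o^+\oplus\ker\delta_p,\qquad E/(T+Z)\cong U\oplus\operatorname{coker}\delta_p.$$

It remains to consider the periodic overlap, which is the diagonal and has degree $0$. An element of $\ker\delta_p$ has the same entry $\varphi$ at every diagonal pair. The only further condition is that $\varphi$ commutes with $t$, or with both idempotents. Thus $\ker\delta_p=\operatorname{Hom}_{A_w}(M,N)$.

In $\operatorname{coker}\delta_p$, the two-element sites and the unmarked edges identify the copies of $L$ at all diagonal pairs, up to sign. The remaining relations are $\varphi\equiv t\varphi t^{-1}$ for a band, and $L_x^+\equiv L_{x'}^+\equiv0$ for a symmetric band. By (3), $\operatorname{coker}\delta_p=\operatorname{Ext}^1_{A_w}(M,N)$.

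Substituting into Proposition 4.2 gives the isomorphism. It is natural on graph maps by their uniqueness, and on the other maps by their formulas. ∎

## 5. Higher-dimensional coefficients

For a fold $x$ of $v$, put $\chi_x(M)=\dim\ker\varepsilon_x-\dim\operatorname{im}\varepsilon_x$. Let $c_n(v,w)$ count the elements of $\mathcal S^n$, $\mathcal G^n$ and $\mathcal Q^{n-1}$, where a folded overlap counts as $\frac12$. This number may be infinite.

**Theorem 5.1.** *We have*
$$\dim\operatorname{Hom}_{\mathsf K}(X,\Sigma^nY)=c_n(v,w)\dim M\dim N+e_n+\dim P^n,\qquad e_n=\tfrac12\sum\pm\chi_x(M)\chi_y(N).$$
*The sum runs over the folds $(x,y)$ of overlaps in $\mathcal G^n$, with sign $+$, and of overlaps in $\mathcal Q^{n-1}$, with sign $-$. If $M$ is indecomposable, then $|\chi_x(M)|\le1$.*

*Proof.* For an overlap $o$ with fold $(x,y)$, decomposing into eigenspaces gives
$$\dim L_o^\pm=\tfrac12\big(\dim M\dim N\pm\chi_x(M)\chi_y(N)\big).$$
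The formula now follows from Theorem 3.7.

If $v$ has one fold, an indecomposable $M$ is one-dimensional. Suppose that $v$ has two folds $x,x'$. The identity of $M$ has four components from the eigenspaces of $\varepsilon_x$ to those of $\varepsilon_{x'}$. This embeds the $A_v$-modules fully faithfully into the representations of a quiver of type $\widetilde A_3$. The dimension vector of an indecomposable representation is a root [DR], and any two coordinates of such a root differ by at most $1$. ∎

There are at most four pairs of folds, and $\chi_x(M)\equiv\dim M\pmod 2$. Theorem B follows.

If $v=w$ is a band and $M,N$ are Jordan blocks of sizes $r,r'$ with the same eigenvalue, then $\dim P^0=\dim P^1=\min(r,r')$. These are the exceptional terms found in [ALP, §5].

## 6. Application: Modules and the Gelfand order

An indecomposable module is indecomposable in the derived category. Theorems 2.2 and 3.7 therefore give the following.

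**Corollary 6.1.** *Let $\Lambda$ be trivially graded, over any field. The minimal projective resolution of every finitely generated indecomposable module has the form $X(w,M)$. For any two such modules and any $n\ge0$, Theorem 3.7 describes $\operatorname{Ext}^n_\Lambda$ between them.*

Over $\mathbb C$, the finite-dimensional modules over the Gelfand order form the principal block of Harish-Chandra modules for $\mathrm{SL}_2(\mathbb R)$; see [BG]. We carry out the computation for the words of the Running Example.

**Example 6.2.** Let $X=X(u_r,M)$ and $Y=X(u_{r'},N)$, with nodes $x_0,x_1$ and $y_0,y_1$. Write $L^\pm_{ab}$ for the spaces attached to the fold $(x_a,y_b)$, and put $k=\min(r,r')-1$.

In units of $\gamma$, the placements are $[0,r],[j,j+r']$ with $j\in\mathbb Z$. Of these, $k$ satisfy (S1) and have degree $0$, and $k$ satisfy (S2) and have degree $1$.

The pair $(x_0,y_1)$ is a graph overlap of degree $1$, and $(x_1,y_0)$ is a quasi-graph overlap of degree $-1$. If $r<r'$, then $(x_0,y_0)$ is a graph overlap and $(x_1,y_1)$ is a quasi-graph overlap. If $r>r'$, their roles are exchanged. If $r=r'$, they form the periodic overlap. This gives:

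| | $\operatorname{Hom}(X,Y)$ | $\operatorname{Hom}(X,\Sigma Y)$ |
|---|---|---|
| $r<r'$ | $L^k\oplus L^-_{10}\oplus L^+_{00}$ | $L^k\oplus L^+_{01}\oplus L^-_{11}$ |
| $r=r'$ | $L^k\oplus L^-_{10}\oplus\operatorname{Hom}_{A_{u_r}}(M,N)$ | $L^k\oplus L^+_{01}\oplus\operatorname{Ext}^1_{A_{u_r}}(M,N)$ |
| $r>r'$ | $L^k\oplus L^-_{10}\oplus L^+_{11}$ | $L^k\oplus L^+_{01}\oplus L^-_{00}$ |

There are no morphisms in other degrees.

## Appendix. Proof of Theorem 2.2

We follow the standard route: reduce to a bunch of semichains [BD1, BD2], then apply a self-reproducing reduction [Bo, De]. Let $X=(V\otimes_S\Lambda,d)$ be minimal. Until Step 4, assume that $V$ is finite-dimensional.

**Step 1: decomposition into chords.** Let $\Gamma$ be the completed path algebra of $\Delta$. The family $(d_p)$ makes $\widetilde X=\bigoplus_iV_i\otimes e_i\Gamma$ a dg $\Gamma$-module.

If $d\neq 0$, choose a shortest path $p\colon i\to j$ with $d_p\ne0$, and a homogeneous $b\in V_i$ with $d_pb\ne0$. Then $db=b'p$ for some $b'\in\widetilde Xe_j$. We have $db'=0$, and $b,b'$ are independent modulo the arrow ideal.

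Choose a homogeneous $\Gamma$-linear map $\lambda'\colon\widetilde X\to e_j\Gamma$ with $\lambda'(b')=e_j$ and $\lambda'(b)=0$. Since $p$ is shortest, $\lambda'd=p\lambda$ for a unique $\lambda\colon\widetilde X\to e_i\Gamma$. Then $z\mapsto b\lambda(z)+b'\lambda'(z)$ is a chain retraction onto $b\Gamma\oplus b'\Gamma$. By induction, $\widetilde X$ is a direct sum of chords.

This gives each $V_i$ a homogeneous basis labelled by letters at $i$. Hence $V_i$ has an increasing filtration indexed by letters, and there are isomorphisms $\operatorname{gr}_p\cong\operatorname{gr}_{p^{-1}}$.

The proof of Lemma 4.1 uses only a decomposition into chords. It shows that any family of filtered maps of degree $0$ respecting these isomorphisms is the stationary part of a chain map. If the family is $S$-linear and bijective, this chain map is an isomorphism of complexes. So it suffices to bring the filtered data into normal form.

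**Step 2: bunches.** A *bunch* consists of a set $I$, totally ordered sets $C_i$ for $i\in I$, and partially defined involutions $\sigma$ of $I$ and $\tau$ of $C=\bigsqcup C_i$. Fixed points are allowed.

A *gluing* of a family of vector spaces along an involution consists of mutually inverse isomorphisms for each two-element orbit and an idempotent for each fixed point. A *representation* of a bunch consists of:

- spaces $V_i$ of finite total dimension, glued along $\sigma$;
- filtrations in which each non-zero vector of $V_i$ has a *level* in $C_i$;
- a gluing of the graded pieces $\operatorname{gr}_aV$ along $\tau$.

Step 1 produces a representation, where $I$ is the set of pairs consisting of a vertex and a degree.

Consider a finite set of nodes $x$ with labels $a(x)\in C_{i(x)}$. Suppose that it carries involutions $\sigma,\tau$ lifting those of the bunch, defined exactly where those are. Define rays as in §2.1, and require that $(\rho(x),\rho(\sigma x))$ determines $x$. The second ray is empty if $\sigma x$ is undefined. Call this a *diagram*.

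Given spaces $U_x$ glued along both involutions, put $W_i=\bigoplus_{i(x)=i}U_x$, with $U_x$ at level $a(x)$. Glue these spaces using the gluing of the $U_x$, with one extra rule. On a two-element orbit of nodes lying over a fixed point, the idempotent sends the low summand to the high one by the given isomorphism, and fixes the high one. Here *low* means having the smaller $\rho(x)$ in a $\sigma$-orbit, and the smaller $\rho(\sigma x)$ in a $\tau$-orbit. Call such a representation $W$ *standard*.

For the bunch of Step 1, the components of a diagram are finite homotopy words. After trivialising the gluing along a spanning tree, the $U_x$ on a component $w$ amount to an $A_w$-module. So it suffices to prove that every representation of every bunch is isomorphic to a standard one.

**Step 3: reduction.** We first decompose $V_i=\bigoplus V_{ab}$, with $a\in C_i$ and $b\in C_{\sigma i}$. The decomposition is to split the filtration, with $V_{ab}$ at level $a$, and to satisfy the following.

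- If $\sigma i\ne i$, the gluing maps $V_{ab}$ onto $V_{ba}$.
- If $\sigma i=i$, then $\varepsilon$ preserves $V_{aa}$, and maps $V_{ab}$ isomorphically onto $V_{ba}$ for $a<b$.

If $\sigma i$ is undefined, we use a single dummy index $b$.

For $\sigma i\neq i$, this is a simultaneous splitting of two flags. For $\sigma i=i$, take a non-zero vector $u$ of the lowest level $a$. If all non-zero vectors of $uB$ have level $a$, any $B$-linear complement of $uB$ splits the filtration. Otherwise $u\varepsilon$ has level $b>a$. Choose a linear form $\lambda$ vanishing below level $b$, with $\lambda(u\varepsilon)=1$. Then
$$z\mapsto\lambda(z\varepsilon-z)\,u+\lambda(z)\,u\varepsilon$$
is a filtered $B$-linear retraction onto $uB$. Induction on the dimension gives the decomposition.

Define a new bunch by $I'=C$ and $\sigma'=\tau$. Let $C'_a$ be the set of pairs $(a,b)$, ordered by $b$, and put $\tau'(a,b)=(b,a)$ unless $b$ is a dummy. The spaces $V'_a=\bigoplus_bV_{ab}\cong\operatorname{gr}_aV$, filtered by $b$, form a representation $V'$ of this bunch.

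*Claim: if $V'\cong W'$, then $V\cong W$.* Let $g\colon V'\to W'$ be an isomorphism. It suffices to find a filtered map $V\to W$ which respects the $\sigma$-gluing and induces $g$ on the graded pieces. The diagonal components $V_{ab}\to W_{ab}$ of $g$ together respect the $\sigma$-gluing. Each other component $\varphi\colon V_{ab}\to W_{ab'}$ has $b'<b$. We extend it to a map respecting the $\sigma$-gluing, as follows.

- If $\sigma i\ne i$, add the copy $V_{ba}\to W_{b'a}$ of $\varphi$.
- If $\sigma i=i$ and $a<b$, extend $\varphi$ $B$-linearly. The new component sends $V_{ba}$ to level $\max(a,b')<b$.
- If $\sigma i=i$ and $b\le a$, extend $\varphi$ by zero on the other summands. Add the composite of $z\mapsto\varphi(z\varepsilon-z)$ with the isomorphism $W_{ab'}\cong W_{b'a}$. The result is $B$-linear, and the new component sends $V_{ba}$ to level $b'$.

In each case the new component strictly lowers the level. The sum of all these maps proves the claim.

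Diagrams for the two bunches correspond bijectively: keep the nodes, interchange $\sigma$ and $\tau$, and put $a'(x)=(a(x),a(\sigma x))$. Indeed, $\rho'(x)$ carries the same information as $(a(x),\rho(\sigma x))$, and for fixed $a(x)$ it is ordered like $\rho(\sigma x)$. So the condition on rays and the notions of low and high are preserved. If $W$ is standard, decompose it according to the labels $a'(x)$. Then $W'$ is the corresponding standard representation. By the claim, if $V'$ is isomorphic to a standard representation, so is $V$.

Now use induction on $\sum_i\dim V_i-\#\{i:V_i\ne0\}$. This number decreases on passing to $V'$, unless each non-zero $V_i$ has a single level. In that case $V$ is already standard, with one node for each non-zero $V_i$. This proves the theorem for finite-dimensional $V$.

**Step 4: unbounded complexes.** Let $\Lambda$ be trivially graded, and let $X$ be exact in degrees at most $n$. The brutal truncation $X^{\ge n}$ is a sum of complexes $X(w,M)$. We recover $X$ by attaching a minimal projective resolution of $\ker d^n\subseteq X^nJ$. This can be done for each summand separately.

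No node of degree $n$ has an inverse letter. The module $X^nJ$ is the sum, over the nodes $x$ of degree $n$, of the modules $Mx\otimes\alpha\Lambda$, where $\alpha$ is the arrow ending at $i(x)$. We omit the term if there is no such arrow. By (1), $d$ kills the terms for which $a(x)$ is a stop, and is injective on the sum of the others.

For $\alpha\colon j\to i(x)$, the projective cover of $Mx\otimes\alpha\Lambda$ is $M\otimes B_j\Lambda$. The corresponding component of the differential is $d_\alpha=1\otimes\operatorname{tr}$. Attaching this cover replaces the stop at $x$ by $\alpha^{-1}$, and adds nodes $\tau x$ and $\sigma\tau x$ whose letters are $\alpha$ and a stop. If $j$ is special, these nodes correspond to $\varepsilon$ and $1$ in $B$. They are high and low respectively, as required.

Existing comparisons of rays starting in the same degree are unchanged, since a stop in degree $n$ could only have been compared with a direct letter. The new nodes are determined by their degrees and rays. So we again have a homotopy word and its complex. Repeating this in each lower degree gives a word which is finite or has tails of inverse arrows. ∎
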